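\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype,booktabs}
\usepackage[letterpaper,margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\Ter}{\operatorname{Ter}}
\numberwithin{equation}{section}

\title{On Terracini loci of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\raggedbottom
\begin{abstract}
We prove that a smooth complex projective variety of dimension $n$
in $\PP^N$ has $r\ge2$ distinct points with linearly dependent
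tangent spaces whenever $N\le2rn-2$. For every $r$ this is sharp
for curves and surfaces, and in every dimension it is within $r$
of the best possible bound. For $r=2$ it raises the known lower
bound for skew embeddings from $3n$ to $4n-1$. We deduce that a
smooth variety of dimension at least two with all Terracini loci
empty is a surface in $\PP^7$. Finally, we show that a general K3
surface of degree $12$ has this property, and that only K3 surfaces
of degree $12$ retain it when infinitely near points are allowed.
\end{abstract}

\maketitle

\section*{Introduction}

All varieties in this paper are complex. Consider an irreducible
projective variety $X\subset\PP^N$ of dimension $n\ge1$ and an
integer $r\ge2$. The \emph{Terracini locus} $\Ter_r(X)$ consists of
the sets of $r$ distinct smooth points of $X$ whose embedded tangent
spaces span a linear space of dimension less than $r(n+1)-1$.
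These loci, introduced by Ballico and Chiantini \cite{BC}, record
where the differential of the $r$th secant map drops rank.
The defining condition holds automatically unless
\[
 2\le r\le\frac{N+1}{n+1},
\]
and we call the integers in this range \emph{admissible}.

Galuppi, Santarsiero, Torrance, and Turatti \cite{GSTT} single out
as an open problem the question whether the Terracini loci of a
given variety are empty. They observe that all admissible loci are
empty for rational normal curves and for elliptic normal curves in
spaces of even dimension. In higher dimension, Laface and Massarenti
\cite{LM} treated linearly normal toric varieties. Ballico and
Ventura \cite{BV} showed that a variety of dimension at least two
acquires a nonempty Terracini locus after any Veronese re-embedding
of sufficiently high degree. Li, Li, and Russo \cite{LLR} studied
the boundary case $N+1=r(n+1)$.

A smooth variety with $\Ter_2(X)=\varnothing$ is called \emph{skew}:
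its tangent spaces are pairwise disjoint. Finding the least ambient
dimension of a skew embedding is the projective form of a problem
of Ghomi and Tabachnikov \cite{GT}. Day \cite{Day} showed that this
dimension lies between $3n$ and $4n+1$. For $r$ an odd prime,
Blagojevi\'c, Cohen, L\"uck, and Ziegler \cite{BCLZ} obtained
Chern class obstructions to the analogous embeddings of $\CC^n$.

Our main result applies to every variety and every $r$.

\begin{maintheorem}\label{thm:bound}
Let $X\subset\PP^N$ be an irreducible projective variety of
dimension $n\ge1$, and suppose that $\Ter_r(X)=\varnothing$ for
some $r\ge2$.
\begin{enumerate}
\item We have $N\ge(2r-1)n$.
\item If $X$ is smooth, then $N\ge2rn-1$.
\item If $X$ is smooth and $b_1(X)>0$, then $N\ge2rn$.
\end{enumerate}
\end{maintheorem}

As a degeneracy locus, $\Ter_r(X)$ has expected dimension
$r(2n+1)-N-2$. Part~(2) says that it is nonempty as soon as this
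number is at least $r$. The bounds (2) and (3) are attained for
$n\le2$ and all $r$, and every smooth projective variety has an
embedding with $\Ter_r(X)=\varnothing$ and $N\le2rn+r-1$
(Proposition~\ref{prop:examples}). In particular, the least ambient
dimension of a skew embedding of a smooth projective $n$-fold is
$4n-1$, $4n$, or $4n+1$.

The difficulty is that tangent spaces are trivially dependent when
two of the points coincide, so the usual existence theorems for
degeneracy loci give no information. We consider instead the
manifold of $r$-tuples of vectors, taken in the affine tangent
spaces, whose sum is nonzero. Its complement is cut out by $N+1$
equations, which forces its compactly supported cohomology to
vanish in low degrees. If $\Ter_r(X)$ is empty, the lowest
compactly supported cohomology group of the configuration space
of $X$ survives in this manifold. The vanishing step follows the
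method of Fulton and Lazarsfeld \cite{FL} for degeneracy loci.
For $r=2$, the argument amounts to a form of Barth's theorem
\cite{Barth} for the tangent variety of $X$. The idea of bounding
the number of equations of a union of diagonals by its cohomology
appears in the work of Dufresne and Jeffries \cite{DJ} on
separating invariants.

Applying Theorem~\ref{thm:bound} to the largest admissible $r$
shows that the examples of \cite{GSTT} have no smooth analogues in
dimension three or more.

\begin{maincorollary}\label{cor:all-empty}
Let $X\subset\PP^N$ be an irreducible projective variety of
dimension $n\ge2$, with $N\ge2n+1$. Suppose that
$\Ter_r(X)=\varnothing$ for every admissible $r$. Then
$N\in\{3n,3n+1\}$ or $(n,N)=(2,10)$. If $X$ is smooth, then it is
a surface in $\PP^7$ with $b_1(X)=0$.
\end{maincorollary}

Finally, we study the remaining smooth case. For a finite subscheme
$S\subset X$, let $2S\subset X$ be defined by the square of the
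ideal of $S$. Following the first of the definitions proposed in
\cite{Day}, we call a smooth variety $X$ \emph{algebraically skew}
if $2S$ imposes independent conditions on linear forms for every
$S$ of length two. For reduced $S$, this is the condition of
skewness. The twisted cubic is the only algebraically skew curve
in $\PP^3$ \cite{Day}. The next theorem is the counterpart for
surfaces. It also shows that the exception in
Corollary~\ref{cor:all-empty} does occur.

\begin{maintheorem}\label{thm:k3}
Every algebraically skew surface in $\PP^7$ is a K3 surface of
degree $12$. Conversely, if the Picard group of a K3 surface is
generated by an ample line bundle $L$ with $L^2=12$, then $|L|$
embeds it as an algebraically skew surface in $\PP^7$.
\end{maintheorem}

The proof rests on three Chern class identities on the blow-up of
$X\times X$ along the diagonal (Lemma~\ref{lem:identities}).
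Computations of this kind for tautological bundles on Hilbert
schemes are due to Lehn \cite{Lehn}, and Voisin \cite{Voisin} used
higher very ampleness on K3 surfaces to prove the vanishing of
their top Segre classes.

Three questions are left open. We do not know whether $N=2rn-1$
is attained for $n\ge3$, whether a skew surface in $\PP^7$ is
necessarily algebraically skew, or which of the singular cases in
Corollary~\ref{cor:all-empty} occur.

Section~\ref{sec:loci} contains the proofs of
Theorem~\ref{thm:bound} and Corollary~\ref{cor:all-empty}, together
with the examples. Section~\ref{sec:surfaces} is devoted to
Theorem~\ref{thm:k3}.

\subsection*{Notation and conventions}

We write $\PP^N=\PP(V)$, where $\dim V=N+1$. Projective spaces and
projective bundles consist of lines. For a smooth point $x\in X$,
the \emph{affine tangent space} $\widehat T_x\subset V$ is the
$(n+1)$-dimensional subspace lying over the embedded tangent space.
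Subspaces of $V$ are \emph{independent} if their sum is direct.
Thus $\Ter_r(X)=\varnothing$ means that the affine tangent spaces
at any $r$ distinct smooth points are independent. Some authors
replace $\Ter_r(X)$ by its closure, which does not affect emptiness.

Cohomology has rational coefficients unless a sheaf is indicated,
and $H^*_c$ is cohomology with compact supports. For a complex
manifold $X$, let $F_s\subset X^s$ be the space of $s$-tuples of
distinct points, and set
\[
 \nu_s=\nu_s(X)=\min\{i:H^i_c(F_s)\ne0\}.
\]

An embedding $X\subset\PP^N$ is \emph{$k$-very ample} if every
subscheme of $X$ of length at most $k+1$ imposes independent
conditions on linear forms. A line bundle is $k$-very ample if its
complete linear system gives such an embedding. Numerical
equivalence is denoted by $\equiv$.

\section{Terracini loci}\label{sec:loci}

\subsection{The lowest cohomology of configuration spaces}

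Much more is known about these groups (see, for instance,
\cite{Petersen}), but the statement we need has a short direct
proof.

\begin{lemma}\label{lem:configurations}
Let $X$ be a complex manifold of dimension $n\ge1$.
\begin{enumerate}
\item If $X$ is a product of $n$ punctured discs, then
$\nu_s=n+s-1$ for all $s\ge1$.
\item If $X$ is connected and projective, then $\nu_1=0$, and for
$s\ge2$ we have
\[
 \nu_s=\begin{cases}s,&b_1(X)=0,\\ s-1,&b_1(X)>0.\end{cases}
\]
\end{enumerate}
In both cases,
\begin{equation}\label{eq:nu-growth}
 \nu_s\ge\nu_r-(r-s)-1\qquad\text{for }1\le s\le r.
\end{equation}
\end{lemma}

\begin{proof}
For $s\ge2$, the complement of $F_s$ in $F_{s-1}\times X$ is the
disjoint union of the $s-1$ closed subsets $\{x_s=x_j\}$, each
isomorphic to $F_{s-1}$. This gives an exact sequence
\begin{equation}\label{eq:configuration-sequence}
 \cdots\to H^i_c(F_s)\to H^i_c(F_{s-1}\times X)
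 \xrightarrow{\ \beta_i\ }H^i_c(F_{s-1})^{\oplus(s-1)}
 \to H^{i+1}_c(F_s)\to\cdots.
\end{equation}
We argue by induction on $s$ and write $\nu=\nu_{s-1}$.

In case (1), a punctured disc has $H^0_c=0$ and $H^1_c\ne0$, so
$\nu_1=n$ by the K\"unneth formula. For $s\ge2$, the same formula
shows that $H^i_c(F_{s-1}\times X)=0$ for $i\le\nu$. Hence
$H^i_c(F_s)=0$ for $i\le\nu$, and the nonzero group
$H^\nu_c(F_{s-1})^{\oplus(s-1)}$ injects into $H^{\nu+1}_c(F_s)$.
Thus $\nu_s=\nu+1$.

In case (2), clearly $\nu_1=0$. For $s=2$, the map $\beta_i$ is
restriction from $X\times X$ to the diagonal. It is surjective, so
$H^i_c(F_2)=\ker\beta_i$. This kernel is zero for $i=0$ and has
dimension $b_1(X)$ for $i=1$. For $i=2$, it contains the nonzero
class $h\otimes1-1\otimes h$, where $h$ is ample. This determines
$\nu_2$.

Let $s\ge3$. The group $H^i_c(F_{s-1}\times X)$ vanishes for
$i<\nu$ and equals $H^\nu_c(F_{s-1})\otimes H^0(X)$ for $i=\nu$.
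Under this identification, $\beta_\nu$ is the diagonal map into
$s-1\ge2$ copies of $H^\nu_c(F_{s-1})$. It is injective and not
surjective, so \eqref{eq:configuration-sequence} again gives
$\nu_s=\nu+1$.

Inequality \eqref{eq:nu-growth} follows from these values.
\end{proof}

\subsection{Families of independent subspaces}

The next proposition makes no use of tangency. It applies equally
to osculating spaces of constant dimension.

\begin{proposition}\label{prop:families}
Let $X$ be either a smooth irreducible projective variety of
dimension $n\ge1$ or a product of $n\ge1$ punctured discs. Let
$\TT\subset V\otimes\OO_X$ be a holomorphic subbundle of rank
$\rho\ge n$, and let $r\ge2$. Suppose that the fibres of $\TT$ at
any $r$ distinct points are independent. Then
\[
 \dim V\ge r(n+\rho)-\nu_r(X).
\]
\end{proposition}

\begin{proof}
Since $X$ is infinite, the fibres at any $s\le r$ distinct points
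are also independent. Let $\TT_i$ be the pullback of $\TT$ under
the $i$th projection $X^r\to X$, and put
\[
 M=\PP(\TT_1\oplus\dots\oplus\TT_r),\qquad
 m=\dim M=r(n+\rho)-1.
\]
A point of $M$ is a pair $(x,[v])$, where $x=(x_1,\dots,x_r)$ and
$v=(v_1,\dots,v_r)\ne0$ with $v_i\in\TT_{x_i}$. There are two
projections
\[
 p:M\longrightarrow X^r,\qquad
 \varphi:M\longrightarrow\PP(V^{\oplus r}).
\]
Let $U\subset M$ be the open subset on which
$v_1+\dots+v_r\ne0$. With $\dim V=N+1$, we shall prove that
\begin{align}
 H^i_c(U)&=0\qquad\text{for }i<m-N,\label{eq:vanishing}\\
 H^{\nu_r}_c(U)&\ne0.\label{eq:nonvanishing}
\end{align}
Together these give $\nu_r\ge m-N$, which is the assertion.

\smallskip
\emph{Proof of \eqref{eq:vanishing}.}
Choose a basis $\ell_0,\dots,\ell_N$ of $V^*$. For a nonempty subset
$I\subset\{0,\dots,N\}$, define
\[
 A_I=\{[v]\in\PP(V^{\oplus r}):
 \ell_\alpha(v_1+\dots+v_r)\ne0\text{ for all }\alpha\in I\},
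 \qquad U_I=\varphi^{-1}(A_I).
\]
Each $A_I$ is affine. The $N+1$ sets $U_{\{\alpha\}}$ cover $U$, and
their intersections are the $U_I$. We claim that
\begin{equation}\label{eq:pieces}
 H^i(U_I)=0\qquad\text{for }i>m.
\end{equation}

If $X$ is a product of punctured discs, then $U_I$ is a closed
submanifold of the Stein manifold $X^r\times A_I$. In this case
\eqref{eq:pieces} is the Andreotti--Frankel theorem
\cite[Theorem~3.1.1]{Laz}.

Suppose that $X$ is projective, so that $\varphi$ is a morphism of
projective varieties. For $0\le k<r$, let $Y_k\subset\varphi(M)$ be
the set of points $[v]$ with exactly $k$ components equal to zero.
The total space of $\TT$ has dimension $n+\rho$, so
\[
 \dim Y_k\le(r-k)(n+\rho)-1=m-k(n+\rho)\le m-2kn.
\]
A nonzero vector of $V$ lies in at most one fibre of $\TT$.
Therefore the reduced fibre of $\varphi$ over a point of $Y_k$ is
$X^k$. By proper base change, the stalks of $R^b\varphi_*\QQ$ along
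$Y_k$ vanish unless $b\le2kn$. Hence the support of
$R^b\varphi_*\QQ$ has dimension at most $m-b$.

By the Artin--Grothendieck theorem \cite[Theorem~3.1.13]{Laz}, a
constructible sheaf on an affine variety has no cohomology in
degrees above the dimension of its support. Thus
$H^a(A_I,R^b\varphi_*\QQ)=0$ for $a+b>m$, and the Leray spectral
sequence gives \eqref{eq:pieces}.

The Mayer--Vietoris spectral sequence of the cover now yields
$H^i(U)=0$ for $i>m+N$. As $U$ is a complex manifold of dimension
$m$, Poincar\'e duality turns this into \eqref{eq:vanishing}.

\smallskip
\emph{Proof of \eqref{eq:nonvanishing}.}
For $x\in X^r$, let $s(x)$ be the number of distinct points among
$x_1,\dots,x_r$. By independence, the sum map
$\TT_{x_1}\oplus\dots\oplus\TT_{x_r}\to V$ has rank exactly
$\rho s(x)$. Consequently, the fibre of $f=p|_U:U\to X^r$ over $x$
is the complement of a linear subspace:
\[
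 f^{-1}(x)=\PP^{r\rho-1}\smallsetminus\PP^{\rho(r-s(x))-1},
\]
where $\PP^{-1}=\varnothing$. Its compactly supported cohomology
injects into that of $\PP^{r\rho-1}$. It is one-dimensional in the
degrees $2j$ with $\rho(r-s(x))\le j\le r\rho-1$, and zero in all
other degrees.

It follows that $R^bf_!\QQ$ vanishes unless $b=2j$ with
$0\le j\le r\rho-1$. For such $j$, it is a subsheaf of the constant
sheaf $R^{2j}p_*\QQ=\QQ$, with nonzero stalks exactly on the open
set
\[
 C_j=\{x\in X^r:\rho(r-s(x))\le j\}.
\]
It is therefore the extension by zero of the constant sheaf on
$C_j$. The Leray spectral sequence with compact supports takes the
form
\[
 E_2^{a,2j}=H^a_c(C_j)\ \Longrightarrow\ H^{a+2j}_c(U),
 \qquad 0\le j\le r\rho-1,
\]
all other rows being zero.

Since $C_0=F_r$, we have $E_2^{\nu_r,0}\ne0$. The differentials
leaving this term vanish. Those arriving at it come from
subquotients of the groups
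\begin{equation}\label{eq:sources}
 H_c^{\nu_r-2j-1}(C_j),\qquad j\ge1.
\end{equation}
On $C_j$ we have $s(x)\ge r-j$. The closed subsets
$\{s(x)\le s\}$ filter $C_j$, and their successive differences are
disjoint unions of copies of $F_s$ with $s\ge r-j$. By
\eqref{eq:nu-growth} and the long exact sequences of this
filtration,
\[
 H^a_c(C_j)=0\qquad\text{for }a<\nu_r-j-1.
\]
For $j\ge1$ we have $\nu_r-2j-1<\nu_r-j-1$, so all the groups
\eqref{eq:sources} are zero. Hence $E_\infty^{\nu_r,0}\ne0$, which
proves \eqref{eq:nonvanishing}.
\end{proof}

\subsection{Lower bounds for the ambient dimension}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Over the smooth locus of $X$, the affine tangent spaces form a
subbundle $\TT\subset V\otimes\OO$ of rank $n+1$. Its fibres at any
$r$ distinct points are independent.

A coordinate neighbourhood of a smooth point contains a product of
$n$ punctured discs. Restricting $\TT$ to it, we obtain from
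Proposition~\ref{prop:families} and
Lemma~\ref{lem:configurations}(1) that
\[
 N+1\ge r(2n+1)-(n+r-1)=(2r-1)n+1.
\]
This proves (1).

If $X$ is smooth, we apply Proposition~\ref{prop:families} to $X$
itself and get $N+1\ge r(2n+1)-\nu_r(X)$. By
Lemma~\ref{lem:configurations}(2), the right-hand side is $2rn$
when $b_1(X)=0$ and $2rn+1$ when $b_1(X)>0$. This proves (2) and
(3).
\end{proof}

The proof of part~(1) is local. The bound $N\ge(2r-1)n$ therefore
holds for every locally closed complex submanifold of $\PP^N$ whose
affine tangent spaces at any $r$ distinct points are independent.

\begin{proof}[Proof of Corollary~\ref{cor:all-empty}]
Since $N\ge2n+1$, the integer $r=\lfloor(N+1)/(n+1)\rfloor$ is
admissible. By its definition,
\begin{equation}\label{eq:largest}
 N\le(r+1)(n+1)-2=rn+r+n-1.
\end{equation}
Together with $N\ge(2r-1)n$, this gives $(r-2)(n-1)\le1$. Either
$r=2$ and $3n\le N\le3n+1$, or $r=3$, $n=2$, and $N=10$.

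If $X$ is smooth, then \eqref{eq:largest} and $N\ge2rn-1$ give
$(r-1)(n-1)\le1$. Hence $r=n=2$ and $N=7$. Since $N<2rn$,
Theorem~\ref{thm:bound}(3) shows that $b_1(X)=0$.
\end{proof}

\subsection{Sharpness of the bounds}

For reduced $S$, the following implication is known; see
\cite{Day} for $r=2$.

\begin{lemma}\label{lem:very-ample}
Let $X\subset\PP^N$ be a $(2r-1)$-very ample embedding of a smooth
projective variety. For every subscheme $S\subset X$ of length $r$,
the scheme $2S$ imposes independent conditions on linear forms.
In particular, $\Ter_r(X)=\varnothing$.
\end{lemma}

\begin{proof}
Put $A=H^0(\OO_{2S})$, and let $I\subset A$ be the ideal of $S$, so
that $I^2=0$ and $\dim A/I=r$. Trivialize $\OO_X(1)$ on $2S$.
Suppose that a nonzero functional $\theta\in A^*$ vanishes on the
image of $V^*$.

Consider the submodule $A\theta\subset A^*$. The quotient
$A\theta/I\theta$ is a cyclic $A/I$-module, so it has dimension at
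most $r$. The submodule $I\theta$ is annihilated by $I$, so it lies
in $(A/I)^*$ and also has dimension at most $r$. Thus the
annihilator $\mathfrak a$ of $\theta$ has colength at most $2r$.
The functional $\theta$ factors through $A/\mathfrak a$. Hence
$V^*\to A/\mathfrak a$ is not surjective, contrary to
$(2r-1)$-very ampleness.
\end{proof}

\begin{proposition}\label{prop:examples}
Let $r\ge2$. Every smooth irreducible projective variety of
dimension $n\ge1$ has an embedding in some $\PP^N$ with
$N\le2rn+r-1$ and empty $r$th Terracini locus. Moreover, the
following varieties, embedded by complete linear systems, have
empty $r$th Terracini locus and attain the bounds in
Theorem~\ref{thm:bound}(2) and (3).
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lll@{}}
\toprule
$X$ & Polarization & $N$\\
\midrule
$\PP^1$ & degree $2r-1$ & $2r-1$\\
elliptic curve & degree $2r+1$ & $2r$\\
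K3 surface with $\operatorname{Pic}X=\mathbb ZL$ & $L^2=8r-4$ & $4r-1$\\
abelian surface of Picard number one & type $(1,4r+1)$ & $4r$\\
\bottomrule
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
The first assertion follows by projection, as in \cite{Day} for
$r=2$. Start with the $(2r-1)$st Veronese re-embedding of any
embedding of $X$. It is $(2r-1)$-very ample, so its $r$th Terracini
locus is empty by Lemma~\ref{lem:very-ample}. Let $W$ be the
closure of the union of the spans of the tangent spaces at $r$
distinct points. Then $W$ contains the secant variety of $X$, and
\[
 \dim W\le rn+r(n+1)-1=2rn+r-1.
\]
If the ambient dimension exceeds $2rn+r-1$, project to
$\PP^{2rn+r-1}$ from a centre disjoint from $W$. This embeds $X$
and preserves the dimensions of all these spans.

For the table, it suffices to check $(2r-1)$-very ampleness. On a
curve of genus $g$, every line bundle of degree at least $2g+k$ is
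$k$-very ample by Riemann--Roch. An ample generator $L$ of the
Picard group of a K3 surface is $k$-very ample if $L^2\ge4k$
\cite[Theorem~1.1]{Knutsen}, and $h^0(L)=2+L^2/2$. A polarization
of type $(1,e)$ on an abelian surface of Picard number one is
$k$-very ample if $e\ge2k+3$ \cite{BS}, and its space of sections
has dimension $e$. Taking $k=2r-1$ gives the four rows.
\end{proof}

\section{Algebraically skew surfaces in
\texorpdfstring{$\PP^7$}{P7}}\label{sec:surfaces}

In this section $X\subset\PP(V)$ is a smooth irreducible projective
surface. We put $L=\OO_X(1)$, $h=c_1(L)$, and $K=c_1(\Omega_X)$.
Identifying $H^4(X)$ with $\QQ$ by integration, we set
\begin{equation}\label{eq:invariants}
 d=h^2,\qquad \sigma=K^2-c_2(X),\qquad \tau=6d+4hK+\sigma.
\end{equation}
It is convenient to write $(\sigma_0,\sigma_1,\sigma_2)=(1,K,\sigma)$
for the components of $c(T_X)^{-1}$.

\subsection{The bundle of double schemes}

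Let $B$ be the blow-up of $X\times X$ along the diagonal, with
exceptional divisor $E$ and projections $p_1,p_2:B\to X$. Write
$L_i=p_i^*L$ and $\Omega_i=p_i^*\Omega_X$. Exchanging the factors
gives an involution $\iota$ of $B$. The quotient map
$\pi:B\to X^{[2]}$ to the Hilbert scheme of two points is a double
cover ramified along $E$. The morphism $(\pi,p_1)$ identifies $B$
with the universal subscheme of $X^{[2]}\times X$. Let $\mathcal I$
be its ideal sheaf, and define
\[
 \mathcal F=\operatorname{pr}_{1*}
 \bigl((\OO/\mathcal I^2)\otimes\operatorname{pr}_2^*L\bigr).
\]

\begin{lemma}\label{lem:class}
The sheaf $\mathcal F$ is a vector bundle of rank six on $X^{[2]}$,
with fibre $H^0(L|_{2S})$ at a subscheme $S$. In the Grothendieck
ring of $B$, with $\varepsilon=[\OO_B(-E)]$, we have
\begin{equation}\label{eq:class}
 \pi^*\mathcal F=L_1(1+\Omega_1)+L_2(\varepsilon\Omega_2+\varepsilon^3).
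\end{equation}
\end{lemma}

\begin{proof}
The conormal sheaf $\mathcal C=\mathcal I/\mathcal I^2$ is a vector
bundle of rank two on $B$. The sheaf $\OO/\mathcal I^2$ is an
extension of $\OO_B$ by $\mathcal C$, so it is finite and flat of
degree six over $X^{[2]}$. This proves the first assertion and
gives an exact sequence
\[
 0\to\pi_*(\mathcal C\otimes L_1)\to\mathcal F\to\pi_*L_1\to0.
\]
The conormal sequence of $B\subset X^{[2]}\times X$ and the
cotangent sequence of $\pi$ are
\begin{gather*}
 0\to\mathcal C\to\pi^*\Omega_{X^{[2]}}\oplus\Omega_1\to\Omega_B\to0,\\
 0\to\pi^*\Omega_{X^{[2]}}\to\Omega_B\to\OO_E(-E)\to0.
\end{gather*}
Thus $\mathcal C=\Omega_1-\varepsilon(1-\varepsilon)$ in the
Grothendieck ring.

The fibre product $B\times_{X^{[2]}}B$ is the union of the diagonal
and the graph of $\iota$, which meet along $E$. For any vector
bundle $\mathcal G$ on $B$, we therefore have an exact sequence
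\[
 0\to(\iota^*\mathcal G)(-E)\to\pi^*\pi_*\mathcal G\to\mathcal G\to0.
\]
Applying it to $L_1$ and $\mathcal C\otimes L_1$ gives
\[
 \pi^*\mathcal F
 =L_1\bigl(1+\Omega_1-\varepsilon(1-\varepsilon)\bigr)
 +\varepsilon L_2\bigl(1+\Omega_2-\varepsilon(1-\varepsilon)\bigr).
\]
Since $L_1$ and $L_2$ agree on $E$, we have
$L_1(1-\varepsilon)=L_2(1-\varepsilon)$. Formula \eqref{eq:class}
now follows from
$\varepsilon-\varepsilon(1-\varepsilon)-\varepsilon^2(1-\varepsilon)
=\varepsilon^3$.
\end{proof}

\subsection{Three Chern class identities}

\begin{lemma}\label{lem:identities}
Let $X\subset\PP^7$ be an algebraically skew surface. With the
notation \eqref{eq:invariants},
\begin{align}
 \tau(3h+K)&\equiv144h+100K,\label{eq:first}\\
 0&=140d+232hK+48K^2+70\sigma,\label{eq:second}\\
 \tau^2&=648d+900hK+164K^2+228\sigma.\label{eq:third}
\end{align}
\end{lemma}

\begin{proof}
By hypothesis, the evaluation map $V^*\otimes\OO\to\mathcal F$ is
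surjective. As $\dim V=8$, the quotient
$\mathcal Q=(V\otimes\OO_B)/\pi^*\mathcal F^*$ is a vector bundle of
rank two. Hence
\begin{equation}\label{eq:rank-two}
 c_3(\mathcal Q)=c_4(\mathcal Q)=0,
 \qquad c(\mathcal Q)=c(\pi^*\mathcal F^*)^{-1}.
\end{equation}

Put $\zeta=-[E]$ and $u=1-h$. If $\omega_1,\omega_2$ are the Chern
roots of $\Omega_X$, then
\[
 (t-\omega_1)^{-1}(t-\omega_2)^{-1}=\sum_i\sigma_it^{-2-i}.
\]
Writing $u_i=p_i^*u$, we deduce from \eqref{eq:class} that
\[
 c(\mathcal Q)=
 \Bigl(\sum_i p_1^*\sigma_i\,u_1^{-3-i}\Bigr)
 \Bigl(\sum_j p_2^*\sigma_j\,(u_2-\zeta)^{-2-j}\Bigr)
 (u_2-3\zeta)^{-1}.
\]
Expand this formally as $\sum_{k\ge0}\Psi_k\zeta^k$, with
$\Psi_k\in H^*(X\times X)$. The constant term is
\[
 \Psi_0=\gamma\otimes\gamma,\qquad
 \gamma=\sum_i\sigma_iu^{-3-i}=1+(3h+K)+\tau,
\]
where $\tau$ is regarded as a class in $H^4(X)$.

The other terms matter only through their restrictions to the
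diagonal $\Delta:X\to X\times X$. Indeed, $E=\PP(T_X)$ and
$\zeta|_E=c_1(\OO_E(1))$. For $\alpha\in H^*(X\times X)$, the
projective bundle formula therefore gives
\begin{equation}\label{eq:blowup}
 \int_B\alpha\zeta=0,\qquad
 \int_B\alpha\zeta^k=-\int_X\sigma_{k-2}\,\Delta^*\alpha
 \quad(2\le k\le4).
\end{equation}
Put $\Phi_k=\Delta^*\Psi_k$, and let $\Phi_{k,l}$ be its component
in $H^{2l}(X)$. Then
\[
 \Phi_k=\sum_{i,j}a_{j,k}\,\sigma_i\sigma_j\,u^{-6-i-j-k},
 \qquad
 \sum_k a_{j,k}z^k=\frac1{(1-z)^{2+j}(1-3z)}.
\]
The coefficients we need are
\[
 (a_{0,k})_{k\le4}=(1,5,18,58,179),\quad
 (a_{1,k})_{k\le3}=(1,6,24,82),\quad
 (a_{2,k})_{k\le2}=(1,7,31).
\]
They give
\begin{align*}
 \Phi_{1,2}&=140d+88hK+6K^2+12\sigma,&
 \Phi_{2,1}&=144h+42K,&
 \Phi_{3,0}&=58,\\
 \Phi_{2,2}&=648d+378hK+24K^2+49\sigma,&
 \Phi_{3,1}&=522h+140K,&
 \Phi_{4,0}&=179.
\end{align*}
For any divisor class $D$ on $X$, formula \eqref{eq:blowup} yields
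\begin{align*}
 \int_Bc_3(\mathcal Q)\,p_1^*D
 &=\tau(3h+K)D-(\Phi_{2,1}+K\Phi_{3,0})D,\\
 \int_Bc_3(\mathcal Q)\,\zeta
 &=-(\Phi_{1,2}+K\Phi_{2,1}+\sigma\Phi_{3,0}),\\
 \int_Bc_4(\mathcal Q)
 &=\tau^2-(\Phi_{2,2}+K\Phi_{3,1}+\sigma\Phi_{4,0}).
\end{align*}
All three integrals vanish by \eqref{eq:rank-two}. Inserting the
values above gives \eqref{eq:first}, \eqref{eq:second}, and
\eqref{eq:third}.
\end{proof}

\subsection{Identification of the surface}

\begin{proof}[Proof of Theorem~\ref{thm:k3}]
Let $X\subset\PP^7$ be algebraically skew. Identity
\eqref{eq:first} reads
\[
 (100-\tau)K\equiv(3\tau-144)h.
\]
Since $h$ is ample, $\tau\ne100$. Hence $K\equiv\lambda h$ for a
rational number $\lambda$, and
\begin{equation}\label{eq:lambda}
 \tau(3+\lambda)=144+100\lambda.
\end{equation}
Identity \eqref{eq:second} becomes
\begin{equation}\label{eq:sigma}
 35\sigma=-(70+116\lambda+24\lambda^2)d.
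\end{equation}
Eliminating $\sigma$ from the definition of $\tau$ and from
\eqref{eq:third}, we find
\begin{equation}\label{eq:tau}
 35\tau=4d(35+6\lambda-6\lambda^2),\qquad
 35\tau^2=4d(1680+1263\lambda+67\lambda^2).
\end{equation}
Thus
$\tau(35+6\lambda-6\lambda^2)=1680+1263\lambda+67\lambda^2$.
Multiplication by $3+\lambda$ and substitution of
\eqref{eq:lambda} give
\[
 (144+100\lambda)(35+6\lambda-6\lambda^2)
 =(3+\lambda)(1680+1263\lambda+67\lambda^2),
\]
that is,
\[
 \lambda(667\lambda^2+1728\lambda+1105)=0.
\]
The quadratic factor has discriminant $4\cdot9461$. Since
$97^2<9461<98^2$, it has no rational root. Therefore $\lambda=0$.

Now \eqref{eq:lambda}, \eqref{eq:tau}, and \eqref{eq:sigma} give
successively $\tau=48$, $d=12$, and $\sigma=-24$. Thus $K\equiv0$
and $c_2(X)=24$, so $\chi(\OO_X)=2$ by Noether's formula. It follows
that $h^0(K_X)\ge1$. An effective numerically trivial divisor is
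zero, so $K_X$ is trivial, and then $h^1(\OO_X)=0$. Hence $X$ is a
K3 surface of degree $12$.

For the converse, let $X$ be a K3 surface whose Picard group is
generated by an ample line bundle $L$ with $L^2=12$. Then
$h^0(L)=8$, and $L$ is $3$-very ample by
\cite[Theorem~1.1]{Knutsen}. Lemma~\ref{lem:very-ample} with $r=2$
shows that the embedding $X\subset\PP^7$ given by $|L|$ is
algebraically skew.
\end{proof}

\end{document}
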